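# Veraverbeke's theorem beyond regular variation

Claude

*Autonomous unpublished manuscript*

### The range of the single large jump formula for $(g,F)$-processes

**Abstract.** Barbe and McCormick (2008) found the tail of the maximum of certain weighted sums with negative drift, including fractionally integrated random walks, when the innovations have regularly varying tails. We remove this assumption on the innovations. If the largest weight is attained, as happens when the weights tend to $0$, subexponentiality of the candidate tail suffices, just as for the random walk. For increasing weights this is false. When they increase smoothly, we give necessary and sufficient conditions, assuming no moment beyond the mean. For Weibull-tailed innovations with finite variance and an order of integration greater than $1$, the formula holds if and only if the shape parameter is less than $1/2$.

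**Contents**

1. Introduction
2. $(g,F)$-processes and their maximum
3. Some inequalities
4. Some asymptotic analysis of the single large jump
5. Proof of the results of section 2

## 1. Introduction

Veraverbeke's theorem describes the maximum of a random walk with negative drift under a hypothesis which cannot be weakened. The aim of this paper is to find the corresponding hypothesis for weighted sums with long memory.

We first recall the classical statement. Let $f$ be a positive nonincreasing function on $[0,\infty)$ tending to $0$. It is *long-tailed* if $f(t+1)\sim f(t)$. It is *subexponential* if two independent variables with tail $f/f(0)$ satisfy $P\{U+U'>t\}\sim2P\{U>t\}$; it is then long-tailed. Consider a random walk whose increments have mean $-a<0$ and integrated tail $H$. Veraverbeke (1977) proved that if $H$ is subexponential, then the tail of the maximum of the walk is equivalent to $H/a$. Korshunov (1997) proved the converse.

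Several extensions to dependent increments are known. Mikosch and Samorodnitsky (2000) treated increments forming a short-memory linear process with regularly varying innovations. Korshunov, Schlegel and Schmidt (2003) studied such a model with subexponential innovations. In these models the effect of an innovation converges and the drift is linear.

The closest work to ours is Barbe and McCormick (2008), hereafter BM. They let the effect of an innovation after $n$ steps be a regularly varying sequence $g_n$ of index $\gamma-1$, which may tend to $0$ or to infinity. They require the innovations to have a regularly varying tail of index $-\alpha$, with $\alpha>1\vee(1/\gamma)$. When $g_n$ tends to infinity slowly they also need second order conditions on it. Recent work on large deviations of heavy-tailed long-memory moving averages (Wang and Samorodnitsky, 2026) assumes regular variation as well.

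One would like BM's single large jump formula to hold under subexponentiality alone. We prove that it does when the supremum of $(g_n)$ is attained. It can fail otherwise, and for smoothly increasing coefficients we determine exactly when it holds.

One of the conditions which appear is a form of square-root insensitivity. This is a familiar boundary for random sampling (Foss and Korshunov, 2000), for large deviations of sums (Denisov, Dieker and Shneer, 2008) and for the area under an excursion (Denisov, Perfilev and Wachtel, 2019). Here it enters a characterization, valid with no regularity assumption on the distribution.

## 2. $(g,F)$-processes and their maximum

Let $Z,Z_1,Z_2,\dots$ be independent centered random variables with distribution function $F$. Put $\bar F=1-F$ and $H(y)=\int_y^\infty\bar F$. After rescaling, innovations with negative mean can be written $Z_i-1$. We therefore set
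$$S_n=\sum_{1\le i\le n}g_{n-i}(Z_i-1),\qquad G_n=\sum_{0\le i<n}g_i,\qquad M=\sup_{n\ge0}S_n .$$
BM use $F$ for the law of the uncentered innovation. The shift does not affect the equivalents below.

### 2.1. Coefficients which attain their supremum

Here the coefficients may have either sign. Put $g^*=\sup g_n$ and $g_*=0\wedge\inf g_n$. We assume:

**(A)** The sequence $(g_n)$ is bounded, $G_n$ is regularly varying of index $\gamma>0$, and $\sum_{k<n}\sup_{i\ge k}|g_i|=O(G_n)$. The value $g^*$ is attained, and so is $g_*$ if it is negative.

This holds whenever $(g_n)$ is regularly varying of index in $(-1,0)$. Define
$$\eta=\max(g^*Z,g_*Z),\qquad r(t)=\sum_{n\ge1}P\{\eta>t+G_n\}.$$

**Theorem 2.1.1.** *Assume (A), and that $r$ is finite and positive on $[0,\infty)$. If*
$$\int_0^t r(t-y)P\{\eta>y\}\,dy\sim r(t)\,E\eta, \tag{V}$$
*then $P\{M>t\}\sim r(t)$. Condition (V) holds if $r$ is subexponential. It also holds if $\eta$ is strongly subexponential, that is, if $\int_0^sP\{\eta>s-y\}P\{\eta>y\}\,dy\sim2E\eta\,P\{\eta>s\}$.*

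For the random walk, (V) is equivalent to subexponentiality of $H$, and so is necessary. The theorem contains Theorems 2.1.1 and 2.2.1 of BM. It needs no tail balance condition, and it covers the critical case $\alpha\gamma=1$ whenever $r$ is finite.

### 2.2. Coefficients which grow

We now assume:

**(B)** The sequence $(g_n)$ is nonnegative, regularly varying of index $\gamma-1\ge0$, and equivalent to $\hat g_n=\max_{k\le n}g_k$. The tail $\bar F$ is everywhere positive.

The equivalence is automatic if $\gamma>1$. The smallest initial jump which lifts the mean path to level $t$ is
$$x=x(t)=\min_k\frac{t+G_k}{g_k};\qquad\text{equivalently,}\quad t=\max_k(xg_k-G_k).$$
This function increases continuously to infinity, and we use $t$ or $x$ as the parameter. With $0^0=1$, put
$$\rho(u)=\inf_{y>0}\frac{(\gamma-1)^{\gamma-1}+(u+y)^\gamma}{\gamma y^{\gamma-1}} .$$
This is BM's function $\rho_\gamma$, rescaled so that $\rho(0)=1$. Under (B), the candidate equivalent is
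$$r(t)=\int_0^\infty\bar F\bigl(x\rho(u/x)\bigr)\,du .$$

Two scales govern its validity. The first is the time a jump needs to take effect. A *horizon* is a regularly varying function $m$, with $1\le m(x)=O(x)$, such that for some positive $A$ and $c$ and all large $x$,
$$t+G_n\ge(x+cn)\hat g_n\qquad\text{whenever } n>Am(x).$$
Since $G_n\sim n\hat g_n/\gamma$, the function $m(x)=x$ is always a horizon.

The second scale is the size of the ordinary fluctuations during that time. Define $B(n)$ by
$$nE\min\bigl(Z^2/B(n)^2,\ |Z|/B(n)\bigr)=1 .$$
If the variance is finite, then $B(n)\asymp\sqrt n$. Set
$$b=b(x)=B(m(x)),\qquad\omega_x(y)=\int_0^{m(x)}\bar F(y+uy/x)\,du .$$
Our conditions, as $x\to\infty$, are the following.

- **(C0)** $H$ is subexponential.
- **(C1)** $b(x)\bar F(x)=o(H(x))$.
- **(C2)** $\int_{b(x)}^{x/2}\omega_x(y)\bar F(x-y)\,dy=o(H(x))$.

Condition (C1) makes $H$ insensitive to the fluctuations. Condition (C2) makes the help of a second jump negligible.

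**Theorem 2.2.1.** *Under (B), $P\{M>t\}\sim r(t)$ in each of the following cases:*

*(i) $H(y/2)=O(H(y))$;*

*(ii) $\sum_{k<n}|g_{k+1}-g_k|=O(g_n)$, and (C0)–(C2) hold for some horizon.*

Case (i) contains Theorem 2.1.2 of BM, without its second order conditions and with $\alpha=1$ allowed. Their Theorem 2.1.3 follows from case (i) if $\lim g_n=g^*$, and from our Theorem 2.1.1 otherwise.

For smooth coefficients the conditions are exact.

**Theorem 2.2.2.** *Assume (B), that $\sup g_n$ is not attained, and that $\sigma_n=g_{n+1}/g_n-1$ is ultimately positive and regularly varying. Let $k(x)$ maximize $xg_k-G_k$. Then $k(x)$ is a horizon, $x\sigma_{k(x)}\to1$, and, with $m=k$,*
$$P\{M>t\}\sim r(t)\quad\text{if and only if (C0), (C1) and (C2) hold.}$$

### 2.3. Examples

Consider a FARIMA filter $(1-z)^{-d}\Theta(z)/\Phi(z)$, where $\Phi$ has no zero in the closed unit disc and $\Theta(1)/\Phi(1)>0$. If $0<d<1$, Theorem 2.1.1 applies. If $d>1$ and the coefficients are nonnegative, then $\sigma_n\sim(d-1)/n$, and Theorem 2.2.2 applies with $k(x)\sim(d-1)x$. For the integrated random walk, $g_n=n+1$, the formula becomes
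$$P\{M>t\}\sim\frac12\int_{\sqrt{2t}}^\infty\Bigl(1+\frac{2t}{y^2}\Bigr)\bar F(y)\,dy .$$

A lognormal upper tail with finite variance satisfies (C0)–(C2) for $m(x)=x$. Indeed, $\bar F(x)/H(x)\asymp(\log x)/x$, the integral in (C2) is at most $x\bar F(c\sqrt x)H(x/2)$, and $H(x/2)/H(x)$ grows at most polynomially.

Next let $\bar F(y)\sim e^{-y^\tau}$ with $0<\tau<1$. Then (C0) holds. For $y\le x/2$,
$$\bar F(y)\bar F(x-y)\le C\bar F(x)e^{-(2-2^\tau)y^\tau}.$$
Since $\omega_x\le m\bar F$ and $b\ge c\sqrt m$, the integral in (C2) is $O(\bar F(x))$, so (C2) holds too. Only (C1) remains, and it reads $x^{\tau-1}b(x)\to0$. With finite variance we obtain the following ranges.

| Coefficients | The formula holds exactly for |
|---|---|
| $(n+1)^{\gamma-1}$, $0<\gamma\le1$ | all $\tau<1$ |
| $1-(n+2)^{-a}$, $a>0$ | $\tau<1-1/(2+2a)$ |
| $\log(n+2)$ | $\tau\le1/2$ |
| $(n+1)^{\gamma-1}$, $\gamma>1$ | $\tau<1/2$ |

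The lower tail matters even though the coefficients are positive. If $F(-y)\asymp y^{-p}$ with $1<p<2$, the last range becomes $\tau<1-1/p$.

### 2.4. Concluding remarks

The table shows that subexponentiality alone does not suffice, even for bounded coefficients. We do not find the equivalent of $P\{M>t\}$ when (C0)–(C2) fail. Nor do we claim that (V) is necessary for each sequence satisfying (A), or that (C0)–(C2) are necessary for irregular coefficients.

## 3. Some inequalities

The letters $c$ and $C$ denote positive constants whose values may change. We write $f\lesssim f'$ for $\limsup f/f'\le1$. Karamata's theorem, Potter's bounds and the uniform convergence theorem are used as in Bingham, Goldie and Teugels (1989).

### 3.1. Preliminaries

**Lemma 3.1.1.** *Let $f$ be long-tailed, and let $W$ be $\mathcal F$-measurable with $P\{W>t\}\lesssim f(t)$. Then $P\{W+L>t\}\lesssim f(t)$, uniformly over variables $L$ satisfying a given bound $P(L>y\mid\mathcal F)\le Ce^{-cy}$, $y\ge0$.*

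**Proof.** We may replace $L$ by an independent nonnegative variable with tail $1\wedge Ce^{-cy}$. Since $f$ is long-tailed, $P\{W>t-y\}\le C_\epsilon e^{\epsilon y}f(t)$ for all $t,y\ge0$. Dominated convergence concludes. ∎

Condition (C0) is equivalent to
$$\int_0^{x/2}H(y)\bar F(x-y)\,dy=o(H(x)). \tag{3.1}$$
To see this, let $U,U'$ be independent with tail $H/H(0)$. The integral is $H(0)^2P\{x/2<U\le x,\ U+U'>x\}$. Up to a factor $2$ and an error $O(H(x/2)H(x))$, this probability is $P\{U+U'>x,\ U\vee U'\le x\}$.

By its definition, $B(n)/\sqrt n$ is nondecreasing and $B(n)/n$ decreases to $0$. For $y\ge B(n)$,
$$nE\bigl[|Z|;|Z|>y\bigr]\le B(n),\qquad nE\min(Z^2,y^2)\le yB(n). \tag{3.2}$$
Klass (1980) proved that $E|Z_1+\dots+Z_n|\asymp B(n)$. By symmetrization and the contraction principle,
$$cB(n)\min_i|a_i|\le E\Bigl|\sum_{i\le n}a_iZ_i\Bigr|\le CB(n)\max_i|a_i| . \tag{3.3}$$

### 3.2. Comparison with a random walk

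The next lemma is a form of the classical single large jump principle; see Zachary (2004). Here and below we ignore the indices with $\hat g_n=0$.

**Lemma 3.2.1.** *Assume (B) and (C0), and let $\delta>0$. For a set $I$ of positive integers, put*
$$V_I=\sup_n\Bigl(\hat g_n^{-1}\sum_{i\in I,\,i\le n}g_{n-i}Z_i-\delta n\Bigr)^+ .$$
*There is $a>0$ such that, uniformly in $I$, $P\{V_I>y\}=O(H(y))$ and*
$$P\{V_I>y,\ Z_j\le y+aj\text{ for all }j\}=o(H(y)).$$

**Proof.** Choose $K$ so that $Y_i=Z_i\mathbf 1\{Z_i>K\}$ has mean at most $\delta/4$. Put $W=\sup_{n\ge0}\sum_{i\le n}(Y_i-\delta/2)$ and $a=\delta/2-EY_1$. Then $V_I\le W+L$, where $L$ is defined like $V_I$ with $Z_i-Y_i$ and $\delta/2$ in place of $Z_i$ and $\delta$.

The law of $Z$ given $Z\le K$ has negative mean, so its moment generating function is at most $1$ on some interval $[0,s]$. Hence
$$P\bigl(L>y\mid(Y_i)\bigr)\le\sum_ne^{-s(y+\delta n/2)} .$$
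Veraverbeke's theorem and Lemma 3.1.1 give $P\{W+L>y\}\lesssim H(y)/a$.

Let $E$ be the event that $W>y$ and $Z_j>y+aj$ for some $j$. For large $y$ it contains the events
$$\Bigl\{\sum_{i<j}(Y_i-\delta/2)\ge-(a+\epsilon)j-C,\quad Z_j>y+(a+\epsilon)j+C+\delta\Bigr\}.$$
For large $C$ the first requirement has probability at least $1-\epsilon$ for every $j$. Bonferroni's inequality then gives $H(y)/a\lesssim P(E)$. The event in the statement lies in $\{W+L>y\}\setminus E$, and $E\subset\{W+L>y\}$. ∎

## 4. Some asymptotic analysis of the single large jump

### 4.1. The function $r$ under (A)

The function $\phi(y)=\#\{n\ge1:G_n<y\}$ is regularly varying of index $1/\gamma$, and $r(t)=E\phi(\eta-t)$. Since $(g_n)$ is bounded, for some $C$,
$$\phi(y+C)-\phi(y)\ge1,\qquad y\ge0. \tag{4.1}$$

**Lemma 4.1.1.** *(i) Let $r$ be long-tailed. Then $P\{\eta>t\}=o(r(t))$. If $\psi$ is nondecreasing, vanishes near $-\infty$ and satisfies $\psi\sim\kappa\phi$ with $\kappa>0$, then $E\psi(\eta-t)\sim\kappa r(t)$.*

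*(ii) Condition (V) holds if and only if $r$ is long-tailed and*
$$\lim_{A\to\infty}\limsup_{t\to\infty}\frac1{r(t)}\int_A^tr(t-y)P\{\eta>y\}\,dy=0. \tag{4.2}$$

*(iii) Each of the two conditions at the end of Theorem 2.1.1 implies (V).*

**Proof.** (i) By (4.1), $P\{\eta>t\}\le r(t-C)-r(t)$. Bounded values of $\eta-t$ therefore contribute $o(r(t))$ to both expectations.

(ii) The integral in (V) is at least
$$r(t)\int_0^1P\{\eta>y\}\,dy+r(t-1)\int_1^tP\{\eta>y\}\,dy .$$
Thus (V) forces $r$ to be long-tailed. For such $r$, the integral over $[0,A]$ is equivalent to $r(t)E(\eta\wedge A)$.

(iii) In both cases $r$ is long-tailed. Suppose first that it is subexponential. Take independent $U,T,T'$, where $U$ has density $P\{\eta>y\}/E\eta$ and $T,T'$ have tail $r/r(0)$. By (4.1) and (i), the tail of $U$ is $O(r)$. Hence the integral in (4.2) is at most
$$CP\{T+T'>t,\ T>A,\ T'>A\}+CAP\{\eta>t-A\},$$
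and (4.2) follows.

If $\eta$ is strongly subexponential, then for $A$ and $s$ large,
$$\int_A^{s-A}P\{\eta>s-y\}P\{\eta>y\}\,dy\le\epsilon P\{\eta>s\}.$$
Sum this with $s=t+G_n$ over the $n$ with $G_n\ge A$. The finitely many other $n$ contribute $O(P\{\eta>t\})=o(r(t))$ to the integral in (4.2). ∎

### 4.2. Critical jump sizes under (B)

As in BM, the size needed by a jump at time $j$ is
$$x_j=\min_{k\ge0}\frac{t+G_{j+k}}{g_k}\ \ge x .$$
Replacing $g_k$ by $\hat g_k$ changes neither $x_j$ nor $x$. Define $d_n$ by $t+G_n=(x+d_n)\hat g_n$. For large $t$ we have $d_n\ge0$ and $x+d_n\ge cn$ for all $n$, and $d_n\ge cn$ for $n>Am$. We will often use that
$$s=\hat g_n/g_{n-j}\quad\text{satisfies}\quad s\ge1\quad\text{and}\quad s(x+d_n)\ge x_j. \tag{4.3}$$

The function $\rho$ is convex, being the partial infimum of a jointly convex function. If $\gamma=1$, it equals $1+u$. If $\gamma>1$, then $1+u\le\rho(u)\le1+u+O(u^2)$ near $0$, and $\rho(u)/u\to(\gamma/(\gamma-1))^{\gamma-1}\le e$ at infinity. Thus $\varphi(u)=x\rho(u/x)$ has slope in $[1,e]$, and
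$$H(x)/e\le r(t)\le H(x).$$
Extend $\varphi$ by $x+u$ for $u<0$. Comparing sums with integrals gives, for $0<\epsilon<1$, $h\ge0$ and integers $J\ge1$,
$$\sum_{j\ge1}\bar F(\varphi(j)-\epsilon j-h)\le\frac{r(t)+H(x-h)-H(x)}{1-\epsilon}, \tag{4.4}$$
$$\sum_{j\ge J}\bar F(\varphi(j)+\epsilon j+h)\ge\frac{r(t)-H(x)+H(x+2J+h)}{1+\epsilon}. \tag{4.5}$$

For rapidly decreasing tails, an equivalent of $x_j$ is not enough. We need one for $x_j-x$.

**Lemma 4.2.1.** *For every $\epsilon>0$ there is $C_\epsilon$ such that $|x_j-\varphi(j)|\le\epsilon j+C_\epsilon$ for all $j$ and all large $t$.*

**Proof.** Since $g_n\le(t+G_n)/x$ for all $n$, induction gives
$$t+G_{k+j}\le(t+G_k)e^{j/x}. \tag{4.6}$$
Also, $g_i\ge(1-\epsilon)\hat g_i$ for $i\ge i_0$, so $G_{k+j}-G_k\ge(1-\epsilon)(j-i_0)\hat g_k$. Therefore
$$x+(1-\epsilon)(j-i_0)\le x_j\le xe^{j/x}.$$
This proves the claim for $j\le\delta x$ with $\delta$ small.

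For $j>\delta x$ it suffices to show that $x_j\sim\varphi(j)$ uniformly. As $s\to\infty$, locally uniformly in $y>0$,
$$\hat g_{\lfloor ys\rfloor}\sim y^{\gamma-1}g_{\lfloor s\rfloor},\qquad G_{\lfloor ys\rfloor}\sim y^\gamma sg_{\lfloor s\rfloor}/\gamma .$$
These limits pass to the extrema over $k=ys$: small $y$ are controlled by the monotonicity of $\hat g$ and $G$, and large $y$ by $G_k/\hat g_k\sim k/\gamma$. Taking $s=x$ gives $t\sim(\gamma-1)^{\gamma-1}xg_{\lfloor x\rfloor}/\gamma$. Taking $s=x+j$, along any sequence with $j/s\to v\in[0,1]$ we then get
$$\frac{x_j}s\to\inf_{y>0}\frac{(\gamma-1)^{\gamma-1}(1-v)^\gamma+(v+y)^\gamma}{\gamma y^{\gamma-1}} .$$
This is also the limit of $\varphi(j)/s$. ∎

Write $R_{n,j}=\sum_{i\le n,\,i\ne j}g_{n-i}Z_i$.

**Lemma 4.2.2.** *For every horizon and each $j\ge1$, there is a variable $N_j$, depending only on $(Z_i)_{i\ne j}$, such that $E|N_j|\le C(b+B(j))$ and $Z_j+N_j>x_j$ implies $M>t$.*

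**Proof.** Choose $n$ with $x_j=(x+d_n)\hat g_n/g_{n-j}$, and put $N_j=R_{n,j}/g_{n-j}$. Then $Z_j+N_j>x_j$ means $S_n>t$. We have $d_n\le x_j-x\le Cj$, so $n\le C(m+j)$. Since $x+d_n\ge c(x+j)$, the ratio $\hat g_n/g_{n-j}$ is bounded. Now apply (3.3). ∎

## 5. Proof of the results of section 2

### 5.1. Proof of Theorem 2.1.1 – upper bound

We bound the process by the workload of a queue, and then sum over its busy periods. Fix a small $\epsilon>0$.

*Step 1: reduction to a queue.* With $0/0=0$, put
$$a_k=\sup_{i\ge k}\max(g_i^+/g^*,\ g_i^-/|g_*|).$$
This sequence is nonincreasing and at most $1$, and $g_kZ\le a_k\eta$. By (A), we can choose $\delta>0$ with $\delta\sum_{k<n}a_k\le\epsilon G_n+C$ for all $n$.

Let $\eta_i=\max(g^*Z_i,g_*Z_i)$. For a large $K$, let $\mathcal F$ be generated by the variables $Z_i\mathbf 1\{|Z_i|>K\}$, and put
$$Y_i=\lceil\eta_i/\delta\rceil\mathbf 1\{|Z_i|>K\},\qquad L=\sup_n\Bigl(\sum_{i\le n}g_{n-i}Z_i\mathbf 1\{|Z_i|\le K\}-\epsilon G_n\Bigr).$$
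Given $\mathcal F$, the summands in $L$ are independent and bounded, and $E(Z\mid|Z|\le K)\to0$ as $K\to\infty$. Moreover $\sum_{k<n}(|g_k|+g_k^2)=O(G_n)$. So for $K$ large and then $s$ small, the conditional moment generating function of the sum at $s$ is at most $Ce^{s\epsilon G_n/2}$. A union bound gives $P(L>y\mid\mathcal F)\le Ce^{-sy}$.

Let $Q_n=\max_{0\le k\le n}\sum_{n-k<i\le n}(Y_i-1)$. Summation by parts gives $\sum_{i\le n}a_{n-i}(Y_i-1)\le Q_n$. With the nondecreasing sequence $\Gamma_n=(1-2\epsilon)(\min_{k\ge n}G_k)^+$, we obtain
$$M\le C+L+M',\qquad M'=\sup_n(\delta Q_n-\Gamma_n). \tag{5.1}$$

*Step 2: busy periods.* Let $\pi(k)$ be the probability that the walk with steps $Y_i-1$ exceeds $k$ before becoming negative. The initial partial sums of a block achieving $Q_n$ are nonnegative. A union bound over the start of that block gives
$$P\{M'>t\}\le\sum_{n\ge1}\pi\bigl(\lfloor t/\delta\rfloor+\lfloor\Gamma_n/\delta\rfloor\bigr).$$

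We evaluate $\pi$ by the classical identities for skip-free walks (Takács, 1967). Put $f(k)=P\{Y_1>k\}$ for $k\ge0$, and $q=EY_1$, which is less than $1$ for $K$ large. By the Pollaczek–Khinchine formula, the maximum $W$ of the walk satisfies
$$P\{W=k\}=(1-q)\sum_{j\ge0}f^{*j}(k).$$
The walk first becomes negative at $-1$, so $P\{W\le k\}=(1-\pi(k))P\{W\le k+1\}$. Hence $\pi(k)\le\sum_{j\ge1}f^{*j}(k+1)$.

Let $\Lambda(l)=\#\{n\ge1:\lfloor\Gamma_n/\delta\rfloor\le l\}$. Put $w_l=(1+\epsilon)\Lambda(l)/(\gamma l)$ for large $l$. By Karamata's theorem, we can choose positive initial values so that $w_0+\dots+w_l\ge\Lambda(l)$ for every $l$. The sequence $w$ does not depend on $K$. It is regularly varying and, by (4.1), bounded away from $0$, so $w_{i+l}\le C_1w_iw_l$. As $\pi$ is nonincreasing,
$$P\{M'>t\}\le\sum_{j\ge1}u_j(\lfloor t/\delta\rfloor+1),\qquad u_j(k)=\sum_{l\ge0}w_lf^{*j}(k+l). \tag{5.2}$$

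*Step 3: the convolution powers.* Put $v(k)=\sum_lw_lP\{\eta>\delta(k+l)\}$. By Lemma 4.1.1(i), $v(k)\sim\kappa r(\delta k)$ with $\kappa=(1+\epsilon)(1-2\epsilon)^{-1/\gamma}$. We have
$$f(k)\le P\{\eta>\delta k\}\wedge P\{|Z|>K\},$$
so $u_1\le v$. For $K$ large,
$$C_1u_1(0)\le\epsilon,\qquad\sum_{i\le k}f(i)v(k-i)\le\epsilon v(k)\quad\text{for all }k\ge0 .$$
The first bound follows by dominated convergence. In the second, (4.2) controls the terms $i\ge A$ when $k$ is large. The remaining terms are bounded in number and are each $O(P\{|Z|>K\}v(k))$.

Split $f^{*(j+1)}=f*f^{*j}$ according to whether the argument of $f$ exceeds $k$. This gives
$$u_{j+1}(k)\le\sum_{i\le k}f(i)u_j(k-i)+C_1u_1(k)u_j(0).$$
Since $C_1u_j(0)\le(C_1u_1(0))^j\le\epsilon^j$, induction yields $u_j\le(2\epsilon)^{j-1}v$. By (5.1), (5.2) and Lemma 3.1.1,
$$P\{M>t\}\lesssim\kappa(1-2\epsilon)^{-1}r(t).$$
Let $\epsilon\to0$. ∎

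### 5.2. Proof of Theorem 2.1.1 – lower bound

We use Zachary's (2004) argument, as do BM. Choose $k^+$ and $k^-$ with $g_{k^+}=g^*$ and $g_{k^-}=g_*$, taking $k^-=k^+$ if $g_*=0$. Let $A_n$ be the event that, for both signs,
$$S_{n+k^\pm}-g_{k^\pm}Z_n\ge-(1+\epsilon)G_n .$$
It is independent of $Z_n$. Truncating at $K$ gives, for large $n$,
$$E|S_n+G_n|\le CK\sqrt{G_n}+CG_nE[|Z|;|Z|>K].$$
Hence $P(A_n)\ge1-\epsilon$ for $n\ge n_0$.

If $A_n$ occurs and $\eta_n>t+(1+\epsilon)G_n$, then $M>t$. By Bonferroni's inequality, $P\{M>t\}\ge(1-\epsilon)s-s^2$, where, by Lemma 4.1.1(i),
$$s=\sum_{n\ge n_0}P\{\eta>t+(1+\epsilon)G_n\}\sim(1+\epsilon)^{-1/\gamma}r(t).$$
Let $\epsilon\to0$. ∎

### 5.3. Proof of Theorem 2.2.1 – upper bound

Put $\lambda=\sup_{x/9\le y\le x}\bar F(y)/H(y)$. In case (i) take $m(x)=x$. Then $y\bar F(y)\le2H(y/2)\le CH(y)$, which gives $\lambda=O(1/x)$ and (3.1). So in both cases (C0) holds and $b\lambda\to0$.

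Replacing $m$ by $\lceil Am\rceil$ with $A\ge1$ preserves the hypotheses. We may thus assume that $m$ is an integer and that $d_n\ge c_1n$ for $n>m$. Choose $\beta$ and $h$, depending on $x$, with
$$b=o(\beta),\qquad\beta=o(h),\qquad h=o(x\wedge\lambda^{-1}).$$
Then $H(x\pm Ch)\sim H(x)$, and
$$H(x-y)\le e^{\lambda y}H(x),\qquad0\le y\le8x/9. \tag{5.3}$$

*Step 1: a reduction.* Fix a small $\epsilon$. Let $h'=\epsilon x$ in case (i) and $h'=h$ in case (ii). It suffices to prove two statements.

**(a)** There are numbers $z_j$, depending on $t$, with $\sum_j\bar F(z_j)=O(H(x))$ and $P\{M>t,\ Z_j\le z_j\text{ for all }j\}=o(H(x))$.

**(b)** The probability of $A_j=\{R_{n,j}\le\hat g_n(h'+\epsilon d_n)\text{ for all }n\}$ tends to $1$, uniformly in $j$.

Indeed, if $A_j$ occurs and $S_n>t$, then $n\ge j$ and
$$g_{n-j}Z_j>\hat g_n\bigl((1-\epsilon)(x+d_n)+\epsilon x-h'\bigr).$$
By (4.3) and Lemma 4.2.1,
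$$Z_j>(1-\epsilon)x_j+\epsilon x-h'\ge\varphi(j)-4\epsilon j-2h'.$$
Since $A_j$ is independent of $Z_j$, statement (a) gives
$$P\{M>t\}\le o(H(x))+\sum_j\bar F(z_j)P(A_j^c)+\sum_j\bar F(\varphi(j)-4\epsilon j-2h').$$
By (b), (4.4) and (5.3), this is at most $r(t)+(C\epsilon+o(1))H(x)$, with $C$ independent of $\epsilon$.

*Step 2: case (i).* Choose $\delta$ with $\delta n\le\epsilon(x+d_n)/2$ for all $n$. Then $M>t$ implies $V_{\mathbb N}>x/2$, and Lemma 3.2.1 gives (a) with $z_j=x/2+aj$. The event $A_j$ contains $\{V_{\mathbb N\setminus\{j\}}\le\epsilon x/2\}$, which gives (b).

The remaining steps concern case (ii).

*Step 3: proof of (b).* Summation by parts shows that for any numbers $\zeta_i$ and all $n$,
$$\Bigl|\sum_{i\le m\wedge n}g_{n-i}\zeta_i\Bigr|\le C\hat g_n\max_{k\le m}\Bigl|\sum_{i\le k}\zeta_i\Bigr|. \tag{5.4}$$
For $\zeta_i=Z_i\mathbf 1\{i\ne j\}$, the maximum is $O(b)$ in probability, by Doob's inequality and (3.3). The terms of $R_{n,j}$ with $i>m$ sum to at most $\hat g_n(V_I+\epsilon d_n)$, where $I=\{i>m:i\ne j\}$ and $\delta=\epsilon c_1$. Lemma 3.2.1 now gives (b).

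*Step 4: removing the supremum over time.* Let $V=V_{\{i>m\}}$ with $\delta=c_1/2$. Put
$$N=\sup_n\Bigl(\hat g_n^{-1}\sum_{i\le m\wedge n}g_{n-i}Z_i\mathbf 1\{Z_i\le\beta\}\Bigr)^+,$$
$$\xi_0=V\mathbf 1\{V>\beta\},\qquad\xi_i=\frac{2x}{x+x_i}Z_i\mathbf 1\{Z_i>\beta\}\quad(1\le i\le m).$$
The $\xi_i$ are independent; call their sum $D$. If $S_n>t$, then
$$\sum_{i\le m\wedge n}\frac{g_{n-i}}{\hat g_n}Z_i\mathbf 1\{Z_i>\beta\}+N+V>x+\frac{d_n}2 .$$
By (4.3), $(\hat g_n/g_{n-i})(x+d_n/2)\ge(x+x_i)/2$. Multiplying the display by $x/(x+d_n/2)$ therefore gives
$$\{M>t\}\subset\{D+N+\beta>x\}. \tag{5.5}$$

*Step 5: the small summands.* Let $\mathcal F$ be generated by the $\xi_i$, and put $\zeta_i=(Z_i\vee-\beta)\mathbf 1\{Z_i\le\beta\}$ for $i\le m$. Given $\mathcal F$, these variables are independent, and (3.2) gives $E(e^{\pm\zeta_i/\beta}\mid\mathcal F)\le1+C/m$. By (5.4) and the maximal inequality for nonnegative supermartingales,
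$$P(N+\beta>y\mid\mathcal F)\le Ce^{-cy/\beta}. \tag{5.6}$$

We also need
$$P\{N>x/3\}=o(H(x)). \tag{5.7}$$
Choose a constant $\delta'$ with $\delta'm\le x/24$, and then a large $K$. The variables $(Z_i\vee-K)\mathbf 1\{Z_i\le K\}$ are bounded and have arbitrarily small mean. By (5.4) and Hoeffding's inequality, the terms with $Z_i\le K$ contribute at most $x/24$ to $N$, outside an event of probability $O(e^{-cx})=o(H(x))$. The other terms contribute at most $x/24+W'$, where
$$W'=\sup_k\sum_{i\le k}\bigl(Z_i\mathbf 1\{K<Z_i\le\beta\}-\delta'\bigr).$$
This walk has steps at most $\beta=o(x)$. The strong Markov property gives $P\{W'>x/4\}\le P\{W'>x/9\}^2$.

We bound the two factors differently. Take $K$ with $E[Z;Z>K]\le\delta'/2$. Veraverbeke's theorem, applied without the truncation at $\beta$, gives $P\{W'>y\}\le CH(y)$. Since $e^s\le1+2s$ on $[0,1]$, the exponential of $\beta^{-1}$ times the walk is a supermartingale, so also $P\{W'>y\}\le e^{-y/\beta}$. By (5.3), the product is at most $CH(x)e^{\lambda x-x/(9\beta)}=o(H(x))$. This proves (5.7).

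*Step 6: several large summands.* Let $\nu$ be the measure on $(0,\infty)$ with tail $\bar\nu(y)=\sum_iP\{\xi_i>y\}$. By (3.2) and Lemma 3.2.1, $\bar\nu(0)\to0$. Lemma 4.2.1 gives $x_i-x\ge(i-i_0)^+/2$ for some $i_0$, and $\bar F\le CH$. Hence
$$\bar\nu(y)\le CH(y)+4\omega_x(y).$$
In particular, $\bar\nu(z)\le C(x/z)H(z)$ for $0<z\le x$.

We claim that for any $\epsilon'>0$, all large $x$ and all $0<z\le x$,
$$\int H\bigl(z-(y\wedge\tfrac z2)\bigr)\nu(dy)=\bar\nu(0)H(z)+\int_0^{z/2}\bar\nu(y)\bar F(z-y)\,dy\le\epsilon'\Bigl(\frac xz\Bigr)^2H(z). \tag{5.8}$$
For $z$ beyond a large constant, Potter's bounds give $m(x)\le C(x/z)^2m(z)$. A change of variable then gives $\omega_x\le C(x/z)^2\omega_z$. On $[0,b(z)]$ use $\bar\nu\le1$ and (C1). On $[b(z),z/2]$ use (3.1) and (C2). For bounded $z$, the left side is at most $\bar\nu(0)H(0)\to0$. This proves the claim.

Let $P_k(z)$ be the $\nu^{\otimes k}$-measure of
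$$\{y_1\ge\dots\ge y_k>0,\ y_1+\dots+y_k>z\}.$$
It bounds the probability that exactly $k$ of the $\xi_i$ are nonzero and $D>z$. On this set, the first $k-1$ coordinates sum to more than $z-(y_k\wedge z/k)$. So for $k\ge2$,
$$P_k(z)\le\int P_{k-1}\bigl(z-(y\wedge\tfrac zk)\bigr)\nu(dy).$$
Using (5.8) and $(k/(k-1))^{2(k-1)}\le e^2$, induction gives
$$P_k(z)\le C(e^2\epsilon')^{k-1}(x/z)^{2k}H(z),\qquad0<z\le x .$$
Let $E_2$ be the event that at least two $\xi_i$ are nonzero. Summing over $k$, we find that uniformly in $x/2\le z\le x$,
$$P\{D>z\}\le CH(z),\qquad P(\{D>z\}\cap E_2)=o(H(z)). \tag{5.9}$$

*Step 7: proof of (a).* By (5.7), we may restrict (5.5) to $N+\beta\le x/2$. Let $N^*$ be an independent variable with tail $1\wedge Ce^{-cy/\beta}$. By (5.3), (5.6) and (5.9), the part of this event on which $E_2$ occurs or $N+\beta>h$ has probability at most
$$o(H(x))\,Ee^{\lambda N^*}+CH(x)\,E[e^{\lambda N^*};N^*>h]=o(H(x)).$$
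On the rest, a single $\xi_i$ exceeds $x-h$. If $i\ge1$, then
$$Z_i>x-h+(x_i-x)/4\ge x-2h+i/8 .$$
If $i=0$, Lemma 3.2.1 shows that some $Z_j$ exceeds $x-h+aj$, outside an event of probability $o(H(x))$. Thus (a) holds with $z_j=x-2h+(a\wedge\frac18)j$. ∎

### 5.4. Proof of Theorem 2.2.1 – lower bound

By Lemmas 4.2.1 and 4.2.2, the event $x_j-N_j\le\varphi(j)+\epsilon j+h$ has probability tending to $1$, uniformly in $j$. It is independent of $Z_j$. Together with $Z_j>\varphi(j)+\epsilon j+h$, it implies $M>t$. Bonferroni's inequality and (4.5) give
$$P\{M>t\}\ge(1+\epsilon)^{-1}r(t)-o(H(x)).$$
Let $\epsilon\to0$. ∎

### 5.5. Proof of Theorem 2.2.2

The sequence $f(n)=xg_n-G_n$ has increments $g_n(x\sigma_n-1)$. Its maximizer $k=k(x)$ tends to infinity because $\sup g_n$ is not attained. Hence $x\sigma_k\to1$. Regular variation of $g$ and $\sigma$ forces $n\sigma_n=O(1)$, so $k$ is regularly varying and $O(x)$.

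By Potter's bounds, $x\sigma_n\le1/2$ for $n\ge4k$. For $n\ge8k$ it follows that
$$t-f(n)\ge f(\lceil n/2\rceil)-f(n)\ge cng_n .$$
Thus $k$ is a horizon, and sufficiency follows from Theorem 2.2.1(ii).

Assume now that $P\{M>t\}\sim r(t)$. Note that $b\to\infty$, $b=o(k)$, and $b(x+ub)\sim b(x)$ for fixed $u$.

Put $\theta_l=g_{k-l}/g_k\le1$. For $l\le k/2$ we have $1/\theta_l\le1+Cl/x$. By (4.6), for $1\le j\le x$,
$$\sum_{i\le j+k}\frac{g_{j+k-i}}{g_k}Z_i>xe^{j/x}\quad\text{implies}\quad M>t. \tag{5.10}$$
The weight of $Z_j$ is $1$, that of $Z_{j+l}$ is $\theta_l$, and the earlier weights lie in $[1,e]$. Also $xe^{j/x}\le x+2j$.

For a large constant $R$, call the index $i$ *heavy* if $Z_i>Rb+(i-k)^+$. By (3.2), the expected number of heavy indices is at most $1/R+o(1)$. Let $p_1$ and $p_2$ be the probabilities that $M>t$ with exactly one and exactly two heavy indices. Then
$$p_1+p_2\le r(t)+o(H(x)). \tag{5.11}$$
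The constants $c$ and $C$ below do not depend on $R$.

*Step 1: two jumps.* We show that, both for $\Omega=\omega_x$ and for $\Omega=H-H(x)$,
$$p_2\ge c\int_{2Rb}^{2x/3}\Omega(y)\bar F(x+2Rb-y)\,dy. \tag{5.12}$$
Consider pairs $(j,j+l)$ with $1\le j\le x/4$.

- For the first choice of $\Omega$, take $1\le l\le k/2$, $j'=j$ and $U_l=\theta_lZ_{j+l}$.
- For the second, take $1\le l\le x/4$, $j'=j+l$ and $U_l=Z_{j+l}-3l$.

Apply (5.10) at $j'$. By (3.3), the terms outside the pair have a sum whose mean absolute value is at most $Cb(1+j'/k)$. So with probability at least $1/2$, this sum exceeds $-Rb-j'$ and no index outside the pair is heavy. If moreover
$$Z_j>x/3,\qquad U_l>x+Rb+3j-(Z_j\wedge x),$$
then $M>t$ and both indices are heavy. These events are disjoint for distinct pairs.

Write $\bar\mu(y)=\sum_lP\{U_l>y\}$. Comparing the sum over $j$ with an integral and using Fubini's theorem,
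$$p_2\ge\frac16\int_{Rb+3}^{2x/3}\bar\mu(y)\bar F(x+Rb+3-y)\,dy .$$
In both cases the monotonicity of $\bar F$ gives $\bar\mu(y)\ge c\,\Omega(y+C)$. Since $b\to\infty$, (5.12) follows.

As $\omega_x(y)\ge ck\bar F(2y)$ and $x\bar F(x/2)\to0$, we deduce that for each fixed $v\ge0$,
$$p_2\ge c\,\bar F(x-vb)\,kH\bigl((4R+2v)b\bigr)-o(H(x)). \tag{5.13}$$

*Step 2: limits of the fluctuations.* Let $T=\sum_{1\le l\le k}\theta_lZ_l$. By (3.3) and Jensen's inequality, $c_0b\le ET^+=ET^-\le Cb$ for some $c_0>0$. Every sequence $x\to\infty$ therefore has a subsequence along which $T/b$ converges in law to some $\mathcal T$ with $E|\mathcal T|\le C$, and along which
$$\Delta=\lim_{n\to\infty}\lim_{x\to\infty}kH(nb)/b\in[0,1]$$
exists.

If $\Delta=0$, then $T^+/b$ is uniformly integrable. To see this, split each $Z_l$ into its truncation at $\pm nb$ and the two excesses, and center the three parts. By (3.2), the first resulting sum has variance at most $nb^2$. The sum of upper excesses has mean absolute value at most $2kH(nb)$. The sum of lower excesses is bounded above by $b$. Together with Fatou's lemma, this gives
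$$E\mathcal T^+\ge c_0\quad\text{and}\quad E\mathcal T\ge0\qquad\text{if }\Delta=0. \tag{5.14}$$

Let $T_j$ be the sum in (5.10) without the term $Z_j$. For fixed $A$ and $j\le Ab$, it is a copy of $T$ plus a term of mean absolute value $O(B(Ab))=o(b)$. Thus $T_j/b$ converges in law to $\mathcal T$, uniformly in such $j$.

*Step 3: $b\bar F(x)=O(H(x))$.* It is enough to prove this along the subsequences of step 2. If $\Delta>0$, use (5.11) and (5.13) with $v=0$.

If $\Delta=0$, then $P\{\mathcal T>c_0/2\}>0$. For $j\le c_0b/4$, consider the event that $Z_j>x$, $T_j>c_0b/2$ and no other index is heavy. These events are disjoint and imply $M>t$. For large $R$, they show that $p_1/(b\bar F(x))$ stays away from $0$. Now use (5.11).

By this bound, we may pass to a further subsequence along which $H(x+ub)/H(x)$ converges locally uniformly. The limit $\chi(u)$ is positive, convex and nonincreasing on $\mathbb R$. Moreover, $b\bar F(x+ub)/H(x)\to-\chi'(u)$ wherever the derivative exists.

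*Step 4: one jump.* We prove that along this subsequence,
$$\liminf_{R\to\infty}\liminf_{x\to\infty}\frac{p_1-r(t)}{H(x)}\ge E\chi(-\mathcal T)-1. \tag{5.15}$$
Fix positive $A$ and $S$. For $j\le Ab$, use the event that $Z_j>xe^{j/x}-(T_j\wedge Sb)$ and no other index is heavy. Here $xe^{j/x}=x+j+o(b)$. By bounded convergence, the total probability of these events, divided by $H(x)$, has lower limit at least
$$E\chi\bigl(-(\mathcal T\wedge S)\bigr)-E\chi\bigl(A-(\mathcal T\wedge S)\bigr)-C_{A,S}/R .$$

For $j>Ab$, use the event that no other index is heavy and
$$Z_j>\varphi(j)+\epsilon j+2Rb\ge x_j-N_j .$$
By Lemmas 4.2.1 and 4.2.2, Markov's inequality and (4.5), these events have total probability at least
$$\frac{1-C/R}{1+\epsilon}\Bigl(r(t)-H(x)+H\bigl(x+(2A+2R+1)b\bigr)\Bigr). \tag{5.16}$$
The last term in the bracket, divided by $H(x)$, has a limit which is at least $\chi(\infty)$.

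All these events are disjoint and are counted in $p_1$. Add the two bounds. Then let $\epsilon\to0$, $R\to\infty$, $A\to\infty$ and $S\to\infty$, in that order. This gives (5.15).

*Step 5: proof of (C1).* We have $b\bar F(x-vb)\ge H(x-vb)-H(x-vb+b)$. So (5.11), (5.13) and (5.15) give
$$E\chi(-\mathcal T)-1+c\Delta\bigl(\chi(-v)-\chi(1-v)\bigr)\le0,\qquad v\ge0 .$$
Apply this to the shifted sequence $x+ub$. It has the same $\Delta$, the limit function $\chi(u+\cdot)/\chi(u)$, and some subsequential limit $\mathcal T_u$. Thus, for all real $w\le u$,
$$E\chi(u-\mathcal T_u)-\chi(u)+c\Delta\bigl(\chi(w)-\chi(w+1)\bigr)\le0. \tag{5.17}$$
By convexity, with $\chi'$ the right derivative,
$$\chi(u-\mathcal T_u)-\chi(u)\ge|\chi'(u)|\,\mathcal T_u. \tag{5.18}$$

If $\Delta>0$, let $u\to\infty$. Since $\chi'(u)\to0$ and $E|\mathcal T_u|\le C$, we get $\chi(w)=\chi(w+1)$ for every $w$.

If $\Delta=0$, then (5.14) and (5.17) force almost sure equality in (5.18). As $\mathcal T_u\ge c_0$ with positive probability, $\chi$ is affine on $[u-c_0,u]$. This holds for every $u$, so $\chi$ is affine and positive on $\mathbb R$.

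In both cases $\chi\equiv1$. The initial sequence was arbitrary, so $H(x+ub)\sim H(x)$ for every $u$. Since $b\bar F(x)\le H(x-b)-H(x)$, this proves (C1).

*Step 6: proof of (C0) and (C2).* Now (5.16) gives $p_1\ge(1-C/R)r(t)-o(H(x))$. By (5.11), $\limsup p_2/H(x)\le C/R$.

Apply (5.12) at $x'=x-3Rb$. We have $H(x')\sim H(x)$, $\omega_{x'}\ge c\,\omega_x$ and $x'+2Rb(x')\le x$. The subtracted term $H(x')$ contributes at most $H(x')H(x/2)=o(H(x))$ on $[0,x/2]$. Therefore
$$\limsup_{x\to\infty}\frac1{H(x)}\int_{3Rb}^{x/2}\bigl(\omega_x(y)+H(y)\bigr)\bar F(x-y)\,dy\le\frac CR .$$
By (3.2), $\omega_x\le1$ on $[b,3Rb]$, and $H\le H(0)$ on $[0,3Rb]$. These ranges contribute $O(H(x-3Rb)-H(x))=o(H(x))$. Letting $R\to\infty$ proves (C2) and (3.1), hence (C0). ∎
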